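\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Non-rigidity of Hamiltonian circle actions]{Hamiltonian circle actions with isolated fixed points are not rigid in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Hamiltonian $S^1$-manifold of dimension four is determined by finitely many data attached to its fixed points. We show that this fails in dimension six, even for isolated fixed points and even up to finite ambiguity. We construct a circle action with $24$ fixed points on a projective threefold, and infinitely many invariant symplectic forms that have the same momentum map, represent the same equivariant cohomology class and are deformation equivalent, no two of which are equivariantly symplectomorphic. Thus neither the equivariant cohomology nor any other invariant of the smooth action and its momentum map determines the isomorphism type. The forms are distinguished by the linking number of a cycle of isotropy spheres with hypersurfaces swept out by holomorphic curves in the reduced spaces. Similar examples exist in all higher dimensions.
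\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a torus $T$ act effectively on a compact, connected symplectic manifold $(M,\omega)$ with \textbf{momentum map} $\Phi\colon M\to\mathfrak t^*$. We call this a \textbf{Hamiltonian $T$-manifold}, of \textbf{complexity} $\frac12\dim M-\dim T$. Two of them are \textbf{isomorphic} if some equivariant symplectomorphism carries one momentum map to the other.

In the best understood cases the isomorphism type can be read from the fixed points. This is Delzant's theorem in complexity zero \cite{De88} and Karshon's theorem for circle actions in dimension four \cite{Ka99}. In both cases the equivariant cohomology determines the equivariant diffeomorphism type \cite{Ma08,HKT25}.

The next case is that of circle actions in dimension six. When the fixed points are isolated, uniqueness was proved by Gonz\'alez for semi-free actions \cite{Go11} and by McDuff for $b_2=1$ \cite{Mc09}. McDuff notes that her proof relies on the reduced spaces being small, and may not extend. For semi-free actions with fixed spheres, Kessler and Wardenski found that the fixed point data do not suffice \cite{KW25a}. They then recovered uniqueness, under assumptions on the fixed components and the reduced spaces, by adding the equivariant cohomology to the data \cite{KW25b}. It is natural to ask whether fixed point data and equivariant cohomology classify six-dimensional Hamiltonian $S^1$-manifolds beyond the semi-free case, at least when the fixed points are isolated.

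We show that they do not, and that no further topological information about the action or the momentum map can repair this.

\begin{theorem}\label{thm:main}
There are a smooth projective threefold $M$, a holomorphic circle action on $M$ with $24$ fixed points, a function $\mu\colon M\to\R$, and invariant symplectic forms $\omega_0,\omega_1,\omega_2,\dots$ with the following properties.
\begin{enumerate}
\item The function $\mu$ is a momentum map for every $\omega_k$, and all the pairs $(\omega_k,\mu)$ define the same class in $H^2_{S^1}(M;\R)$.
\item The form $\omega_0$ is K\"ahler, and each $\omega_k$ is joined to it by a path of invariant symplectic forms.
\item For some $\eta>0$, each $(M,\omega_k)$ is isomorphic to $(M,\omega_0)$ over the momentum interval $(-\infty,\eta)$, and also over $(-\eta,\infty)$.
\item For $k\neq l$ there is no equivariant symplectomorphism $(M,\omega_k)\to(M,\omega_l)$.
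\end{enumerate}
\end{theorem}

So the identity map matches the equivariant cohomology rings, the equivariant Chern and symplectic classes, the weights, the momentum values and the isotropy submanifolds. In addition, the manifolds are isomorphic near every level of $\mu$. The theorem also contrasts with complexity one, where passing from a diffeomorphism that respects the action and the momentum map to an isomorphism is a basic step of the classification \cite{Ka99,KT01}.

The same construction yields a second family, whose members are distinguished by an elementary argument.

\begin{theorem}\label{thm:second}
The manifold $M$ has a second circle action with $24$ fixed points, and invariant symplectic forms $\omega'_k$ with momentum maps $\mu'_k$, for $k\ge0$, that define the same equivariant class and satisfy \textup{(2)} and \textup{(3)} above. For $k\ne l$, no equivariant homeomorphism carries $\mu'_k$ to $\mu'_l$. For $k\geq1$, the form $\omega'_k$ is not compatible with any invariant complex structure.
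\end{theorem}

\begin{corollary}\label{cor:all}
In every even dimension at least six there are a circle action with isolated fixed points on a projective manifold and invariant symplectic forms that satisfy \textup{(1)}, \textup{(2)} and \textup{(4)} of Theorem~\ref{thm:main}.
\end{corollary}

By Karshon's theorem, six is the lowest possible dimension. We do not decide whether the forms $\omega_k$ are symplectomorphic when the action is ignored.

Failures of rigidity were known in other settings. Goertsches, Konstantis and Zoller constructed Hamiltonian GKM manifolds of higher dimension that are not determined by their graphs \cite{GKZ20}, and smooth $T^2$-actions in dimension six that are distinguished by knotting \cite{GKZ22}. Closest to our work are the \emph{paintings} of Karshon and Tolman \cite{KT03,KT14}, which record the positions of the exceptional orbits in the two-dimensional reduced spaces of a complexity one action. They give infinite families of non-isomorphic spaces, in a setting where all reduced spaces are surfaces and some fixed points are therefore not isolated. Paintings also obstruct K\"ahler structures \cite{CKT26}; the first non-K\"ahler Hamiltonian actions with isolated fixed points are due to Tolman \cite{To98}. Our examples come from $T^2$-actions with different paintings. What has to be shown is that this can happen with isolated fixed points, and that the difference survives restriction to a circle.

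From now on $T=(S^1)^2$, and we write the momentum map of a $T$-manifold as $\Phi=(x,y)$. Let $S$ and $S'$ be the circles in $T$ with momentum maps
\[
\mu=3x+2y\qquad\text{and}\qquad \mu'=21x+2y .
\]

\begin{proposition}\label{prop:family}
There are six-dimensional Hamiltonian $T$-manifolds $M_k$, for $k\geq0$, with the following properties.
\begin{enumerate}
\item The groups $S$, $S'$ and $T$ have the same $24$ fixed points on $M_k$. The manifold $M_0$ is projective, with a K\"ahler form and a holomorphic action.
\item The manifolds $M_k$ and $M_0$ are isomorphic over $\{\mu<\frac1{100}\}$ and over $\{\mu>-\frac1{100}\}$. The same holds with $\mu'$ in place of $\mu$.
\item On $M_0$ there is a path $(\omega^\tau,\Phi^\tau)$, $0\le\tau\le1$, of invariant symplectic forms and momentum maps, from the given structure to one isomorphic to $M_k$. At the fixed points $\Phi^1=\Phi^0$, and the order of the fixed points by their $\mu$-values, including ties, does not depend on $\tau$.
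\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:distinct}
Let $k\neq l$.
\begin{enumerate}
\item There is no $S$-equivariant symplectomorphism $M_k\to M_l$.
\item There is no $S'$-equivariant homeomorphism $M_k\to M_l$ that intertwines $\mu'$. For $k\ge1$, no $S'$-invariant complex structure on $M_k$ is compatible with the symplectic form.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:second} and Corollary \ref{cor:all}, given these two results]
Put $M=M_0$, fix $k$, and take the path in Proposition~\ref{prop:family}(3). Restriction to the fixed points is injective on real equivariant cohomology \cite{Ki84}, and the equivariant symplectic class restricts to the momentum values. Hence the two ends of the path define the same class. Theorem~\ref{thm:second} follows by taking the circle $S'$ and $\omega_k'=\omega^1$.

For Theorem~\ref{thm:main} take the circle $S$, with momentum maps $\mu^\tau$. Since the order of the critical values is constant, there are increasing diffeomorphisms $r_\tau$ of $\R$, with $r_0=r_1=\mathrm{id}$, such that the values of the Morse functions $f_\tau=r_\tau\circ\mu^\tau$ at the fixed points do not depend on $\tau$. The equation $df_\tau(\xi_\tau)=-\partial_\tau f_\tau$ for a vector field $\xi_\tau$ can be solved near each regular point. It can also be solved near each fixed point, because $\partial_\tau f_\tau$ vanishes there and the partial derivatives of $f_\tau$ are local coordinates. Patching and averaging give an invariant global solution. Its flow $\phi_\tau$ is equivariant and satisfies $f_\tau\circ\phi_\tau=f_0$. So $\omega_k=\phi_1^*\omega^1$ has momentum map $\mu^0$, and the forms $\phi_\tau^*\omega^\tau$ join it to $\omega^0$.

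For the corollary, choose a prime $p>m$ and let the circle act on $M\times\CP^m$ through its $p$-th power on $M$, and with weights $0,1,\dots,m$ on $\CP^m$. The fixed set of $\Z_p$ consists of $m+1$ copies of $M$. An equivariant symplectomorphism between two of the product forms preserves the copy that contains the minimum, so Theorem~\ref{thm:main}(4) applies.
\end{proof}

Here is the idea behind Theorem~\ref{thm:distinct}. Each $M_k$ carries a $T$-invariant function, meromorphic when $k=0$, that winds $k$ times along a cycle of four isotropy spheres. For the circle $S'$, the zeros and poles of this function near the level $0$ are isotropy submanifolds, so the winding number is a topological invariant. For the circle $S$, only part of the zero and polar set is visible in this way. The rest is swept out by spheres of small area in the reduced spaces, and holomorphic curves show that these spheres are canonical up to isotopy. Linking of holomorphic spheres was used to distinguish symplectic forms by McDuff \cite{Mc87}, and the positions of singular fibres of a ruling were used by Seidel \cite{Se08}.

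Section~\ref{sec:pre} collects background. Section~\ref{sec:constr} proves Proposition~\ref{prop:family}. Sections~\ref{sec:top} and~\ref{sec:sympl} prove parts (2) and (1) of Theorem~\ref{thm:distinct}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection*{Toric reduction}
We scale the symplectic form on $\C$ so that $S^1=\R/\Z$ acts with momentum map $|z|^2$. Let $\ell_1,\dots,\ell_r$ be affine functions on an affine space, whose linear parts generate a lattice $\Lambda$ of full rank. Let $K$ be the kernel of the homomorphism $(S^1)^r\to\Lambda\otimes S^1$ given by the linear parts. Then
\[
L=\{z\in\C^r : |z_j|^2=\ell_j(\xi)\text{ for all $j$, for some point }\xi\}
\]
is a level set of the momentum map of $K$. We recall two facts from Delzant's construction \cite{De88}.
\begin{itemize}
\item The group $K$ acts freely at $z\in L$ exactly if the linear parts of those $\ell_j$ with $z_j=0$ are part of a basis of $\Lambda$. In that case we write $\Lambda_z$ for their span.
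\item The circle generated by a primitive $v\in\Lambda$ fixes $[z]\in L/K$ if $v\in\Lambda_z$. Otherwise, the order of the stabilizer is the divisibility of $v$ in $\Lambda/\Lambda_z$.
\end{itemize}

\subsection*{Invariant maps to the circle}

\begin{lemma}\label{lem:average}
Let a torus $T$ act with a fixed point on a connected manifold $Y$, possibly with boundary. Then every map $\phi\colon Y\to U(1)$ is homotopic to an invariant map.
\end{lemma}

\begin{proof}
Let $y_0$ be fixed. The map $(t,y)\mapsto\phi(ty)/\phi(y)$ is constant on $T\times\{y_0\}$ and on $\{1\}\times Y$. So it equals $e^{i\lambda}$ for a continuous real function $\lambda$ with $\lambda(1,y)=0$. By connectedness, $\lambda(ts,y)=\lambda(t,sy)+\lambda(s,y)$. Hence $\phi(y)\exp\bigl(i\int_T\lambda(t,y)\,dt\bigr)$ is invariant, where $dt$ has total mass one.
\end{proof}

\subsection*{Holomorphic curves in orbifolds}
Let $X$ be a compact symplectic $4$-orbifold whose singular set is a disjoint union of surfaces with isotropy $\Z_2$. Its underlying space is a manifold, in which we take all intersection numbers. Let $J$ be a compatible almost complex structure. The singular surfaces are automatically $J$-holomorphic. We use the following results, from \cite[Section 3]{Ch04} and \cite{CR02}.
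\begin{enumerate}
\item[(J1)] Distinct irreducible $J$-curves have non-negative intersection number, which is zero only if they are disjoint. An intersection number $1$ with a singular surface comes from a single cone point of order two.
\item[(J2)] Let $R$ be an irreducible $J$-curve outside the singular set, with a normalization of genus $g$ that has $m$ cone points. Then
\[
R\cdot R-c_1^{\mathrm{orb}}(R)+2\geq 2g+m/2,
\]
with equality exactly if $R$ is an embedded suborbifold.
\item[(J3)] Gromov compactness holds for holomorphic maps from orbifold spheres in a fixed homology class.
\end{enumerate}

\section{The manifolds $M_k$}\label{sec:constr}

\subsection*{The construction}
Fix $\delta=\frac1{50}$, and let $0<\eps<1$. On the affine space of all $(x,y,p_0,p_1,p_\infty)\in\R^5$ with $p_0+p_1+p_\infty=8$, consider the following $15$ affine functions, each labelled by a coordinate of $\C^{15}$:
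\[
\begin{array}{lllll}
w_1:2+x,& w_2:2-x,& w_3:7+y,& w_4:7-y,\\[2pt]
a_1:p_0,& a_2:p_0+x,& a_3:2p_0+x-\eps,\\[2pt]
b_1:p_\infty,& b_2:p_\infty-x,& b_3:2p_\infty-x-\eps,\\[2pt]
c_0:p_1-\delta,& c_1:p_1+x,& c_2:p_1-x,& c_3:p_1+y,& c_4:p_1-y.
\end{array}
\]
Let $\Lambda$, $K$ and $L$ be as in Section~\ref{sec:pre}. For any $i\ne j$, the functions $x,y,p_i,p_j$ form a basis of $\Lambda$. Put
\[
A=a_1a_2a_3^2,\qquad B=b_1b_2b_3^2,\qquad C=c_0c_1c_2c_3c_4 .
\]
In the basis $x,y,p_0,p_\infty$, the coefficient of $p_0$ in each of the $15$ functions is the exponent of its coordinate in $A/C$. Likewise, the coefficient of $p_\infty$ is the exponent in $B/C$. So the elements of $(S^1)^{15}$ that multiply $A$, $B$ and $C$ by a common factor form the group $K\times T$, where $T$ rotates $w_1$ and $w_3$.

On $L$ we have $p_i\geq g_i(x,y)$, where
\[
g_0=\max\bigl(0,-x,\tfrac{\eps-x}2\bigr),\qquad g_\infty=\max\bigl(0,x,\tfrac{\eps+x}2\bigr),\qquad g_1=\max(\delta,|x|,|y|).
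\]
The monomials $A$, $B$, $C$ vanish exactly when $p_0=g_0$, $p_\infty=g_\infty$, $p_1=g_1$, respectively. Put
\[
d=8-g_0-g_1-g_\infty=8-\max(\eps,|x|)-\max(\delta,|x|,|y|).
\]
Then $u=(x,y)$ ranges over the octagon
\[
\Delta=\{|x|\le2,\ |y|\le 7,\ |x|+|y|\le8\},
\]
and $d$ vanishes in $\Delta$ exactly on the four edges $|x|+|y|=8$. Let $Q$ be the open square $(-\delta,\delta)^2$.

\begin{definition}
Let $\alpha\colon\R^2\to\C$ be smooth. The pair $(\eps,\alpha)$ is \textbf{admissible} if every zero of $\alpha$ in $\Delta$ lies in $Q$ or on the segment $(\eps,2]\times\{0\}$. For such a pair, regard $x=|w_1|^2-2$ and $y=|w_3|^2-7$ as functions on $\C^{15}$, and put
\[
W=\alpha(x,y)A+B+C,\qquad M(\eps,\alpha)=\bigl(L\cap W^{-1}(0)\bigr)/K .
\]
We define $M_k=M\bigl(\frac34,(x+iy)^k\bigr)$.
\end{definition}

For constant $\alpha$, this is the usual presentation of a complexity one variety by a trinomial \cite{HS10}. Letting a coefficient depend on the momentum map destroys the complex structure but, as we now show, not the symplectic one.

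\begin{lemma}\label{lem:smooth}
The space $M(\eps,\alpha)$ is a compact symplectic six-manifold on which $T$ acts with momentum map $\Phi=(x,y)$. It varies smoothly with the admissible pair.
\end{lemma}

\begin{proof}
Let $z\in L$ satisfy $W(z)=0$. At most one $w_j$ vanishes at $z$. We say that a monomial vanishes \emph{simply} if exactly one of its coordinates vanishes and that coordinate is neither $a_3$ nor $b_3$. We check in three cases that $K$ acts freely at $z$.

(a) \emph{At most one monomial vanishes.} The vanishing coordinates either consist of at most one $w_j$ and at most one coordinate that vanishes simply, or lie in a triple of one of the types
\begin{gather*}
\{a_3,\ a_1\text{ or }a_2,\ w_3\text{ or }w_4\},\qquad \{b_3,\ b_1\text{ or }b_2,\ w_3\text{ or }w_4\},\\
\{c_0,\ c_1\text{ or }c_2,\ c_3\text{ or }c_4\},\qquad \{w_1\text{ or }w_2,\ c_1\text{ or }c_2,\ c_3\text{ or }c_4\}.
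\end{gather*}
In each case the linear parts are part of a basis of $\Z\langle x,y,p_i\rangle$ for the relevant $i$. For a triple they are a basis.

(b) \emph{Exactly two monomials vanish.} Then $B=C=0$ and $\alpha(u)=0$. If $u\in Q$, then $C$ vanishes simply. Otherwise $u$ lies on the segment, and $B$ vanishes simply. The remaining vanishing coordinates are as in (a). Since $x,y,p_1,p_\infty$ is a basis of $\Lambda$, the linear parts are again part of a basis. None of them involves $y$.

(c) \emph{All three monomials vanish.} Then $d(u)=0$, so $|x|\ge1$ and $|y|\ge6$, and all three vanish simply. The sum of the three linear parts is $\pm x\pm y$. So they form a basis of $\Lambda$ together with either $x$ or $y$.

In every case, one of $B$ and $C$ is non-zero or vanishes simply. Hence the complex derivative of $W$ in the variables $a,b,c$ is non-zero at $z$. These variables contribute to the Poisson bracket $\{W,\overline W\}$ a non-zero multiple of the squared norm of that derivative. The variables $w$ contribute nothing, because $W$ depends on them only through the commuting functions $|w_1|^2$ and $|w_3|^2$. So $\{W,\overline W\}(z)\neq0$, which means that $W^{-1}(0)$ is a symplectic submanifold near $z$. It is invariant under $K\times T$, and $M(\eps,\alpha)$ is its reduction at a compact level on which $K$ acts freely. The dimension is $28-22=6$. All these non-degeneracy statements hold for every admissible pair, so the construction is smooth in families.
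\end{proof}

\begin{lemma}\label{lem:orbits}
If $d(u)=0$, then $\Phi^{-1}(u)$ is a single $T$-orbit. If $d>0$ on $V\subset\Delta$, then $(\Phi,[A:B])$ induces a homeomorphism $\Phi^{-1}(V)/T\to V\times\CP^1$. In particular, $M(\eps,\alpha)$ is connected.
\end{lemma}

\begin{proof}
Fix $u$. Then $|A|$ is a strictly increasing function of $p_0$ that maps $[g_0(u),\infty)$ onto $[0,\infty)$, and similarly for $|B|$ and $|C|$. So $u$ and the values $(A,B,C)$ determine the moduli of all coordinates. Two points with the same moduli lie in one $(K\times T)$-orbit exactly if their triples $(A,B,C)$ differ by a common phase. This proves the first claim.

Suppose $d(u)>0$. Then $(A,B)\neq0$, and $[A:B]$ determines $(A,B,C)$ up to a scalar. As the modulus of the scalar grows, $p_0+p_1+p_\infty$ increases strictly from $8-d(u)$ to infinity. So it equals $8$ exactly once. The map is therefore a continuous bijection, and it is proper.
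\end{proof}

\begin{lemma}\label{lem:fixed}
Each of $S$, $S'$ and $T$ has $24$ fixed points on $M(\eps,\alpha)$. There is one over each vertex of $\Delta$, one over each of the points $(\pm\delta,\pm\delta)$ and $(\pm2,\pm2)$, and two over each of the points $(\pm\eps,\pm7)$.
\end{lemma}

\begin{proof}
In the cases (a)--(c) above, $\Lambda_z\cap\Z\langle x,y\rangle$ is zero, or is spanned by one of $x$, $y$, $x\pm y$, or is all of $\Z\langle x,y\rangle$. So it contains $\mu$ or $\mu'$ only in the last case. That case occurs for the triples in (a), and in (c) when some $w_j$ vanishes. These conditions give the listed values of $\Phi$. By Lemma~\ref{lem:orbits}, each of them singles out one $T$-orbit, which is a point.
\end{proof}

\subsection*{Comparing the manifolds}
Along a path of admissible pairs, an invariant connection identifies the manifolds $T$-equivariantly and carries the fixed points along continuously. If $\eps$ is constant on the path, then so are the momentum values of the fixed points, and hence so is the equivariant symplectic class. In that case the equivariant Moser argument shows that the manifolds on the path are isomorphic.

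\begin{proof}[Proof of Proposition \ref{prop:family}]
(1) The fixed points are given by Lemma~\ref{lem:fixed}. For $k=0$ the equation is holomorphic, so $M_0$ is a K\"ahler quotient. The level is rational, so $M_0$ is projective.

(2) Write $\zeta=x+iy$. Multiplying by a positive function and moving the zero, we can deform $\zeta^k$ admissibly, with $\eps$ fixed, to a function $\alpha$ that has modulus one outside the disc of radius $\delta/4$ about $(\delta/2,0)$. Both $\mu$ and $\mu'$ exceed $\frac1{100}$ on this disc. So on either half-plane $\{\mu<\frac1{100}\}$ or $\{\mu'<\frac1{100}\}$ we can write $\alpha=e^{-2\pi i\phi}$ with $\phi$ real. The time-one map of the Hamiltonian $\phi(x,y)|a_1|^2$ commutes with $(S^1)^{15}$ and preserves all moduli. It multiplies $A$ by $e^{2\pi i\phi}$ and preserves $B$ and $C$. It therefore induces an isomorphism from $M_0$ to $M(\frac34,\alpha)\cong M_k$ over the half-plane. For the opposite half-planes, use the disc about $(-\delta/2,0)$.

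(3) We give an admissible path from $(\frac34,\zeta^k)$ to $(\frac34,1)$, and traverse it backwards. First decrease $\eps$ to $\frac1{100}<\delta$. Now $Q$ and the segment $(\eps,2]\times\{0\}$ overlap, so $(\zeta-s)^k$ is admissible for all $0\le s\le3$. The function $(\zeta-3)^k$ has no zeros in the convex set $\Delta$, so it can be deformed to $1$ through such functions. Finally, increase $\eps$ back to $\frac34$.

By Lemma~\ref{lem:fixed}, the momentum values of the fixed points return to their initial positions. The only $\mu$-values that move are $\pm14\pm3\eps$. Their absolute values stay in the interval $(11,17)$, while the other absolute values are $\delta,5\delta,2,6,10,11,17,18$. So the order never changes.
\end{proof}

\section{A topological winding number}\label{sec:top}

From now on $\eps=\frac34$. In $M_k$, let
\[
\Gamma=\{C=0\}\cap\Phi^{-1}(\partial Q).
\]
This is a cycle of four invariant spheres, one over each side of the square, which meet at the four fixed points over the corners. We call it the \textbf{necklace}. We have $H^1(\Gamma;\Z)\cong\Z$. On $\Gamma$ the equation $W=0$ reads $B/A=-(x+iy)^k$. Hence
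\begin{equation}\label{eq:winding}
\text{the class of $B/A\colon\Gamma\to\C^*$ is $k$ times a generator of $H^1(\Gamma;\Z)$.}
\end{equation}

For $m\in\{3,21\}$, Section~\ref{sec:pre} gives the stabilizers of the circle with momentum map $mx+2y$ over the set $\{d>0\}$.
\begin{itemize}
\item The stabilizer is non-trivial where $a_3=0$ or $b_3=0$. Indeed,
\[
mx+2y=m(2p_0+x)+2(y-mp_0)=-m(2p_\infty-x)+2(y+mp_\infty).
\]
Its generic order there is $2$.
\item Its generic order is $2$ where $|x|=2$, and $m$ where $|y|=7$.
\item Where exactly two of the $c_j$ vanish, its order is $2$ over the vertical sides of $Q$, $m$ over the horizontal sides, and $m\pm2$ over the diagonals $y=\pm x$.
\item At all other points that are not fixed, it is trivial.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:distinct}\textup{(2)}]
Let $\Sigma'=\{|\mu'|<1\}\subset M_k$. On $\Sigma'$ we have $|x|<\frac{15}{21}<\eps$. So $d>0$ there, and $a_1,a_2,b_1,b_2$ do not vanish. Since $23\delta<1$, the necklace lies in $\Sigma'$. The set of points of $\Sigma'$ with non-trivial $S'$-stabilizer is thus the disjoint union of two closed subsets:
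\begin{itemize}
\item the set $N$ where $AB=0$ or $|y|=7$, which contains no fixed point;
\item the connected set $\widehat\Gamma$ consisting of $\Gamma$ and four open discs over the diagonals, attached at the fixed points.
\end{itemize}
An $S'$-equivariant homeomorphism that intertwines $\mu'$ therefore preserves $\Sigma'$, $N$ and $\widehat\Gamma$. So it preserves the cokernel of the restriction map
\begin{equation}\label{eq:restriction}
H^1(\Sigma'\sm N;\Z)\longrightarrow H^1(\widehat\Gamma;\Z)=H^1(\Gamma;\Z).
\end{equation}
By Lemma~\ref{lem:orbits}, $(\Sigma'\sm N)/T$ is the product of a convex set with $\C^*$, and $B/A$ is the projection to $\C^*$. By Lemma~\ref{lem:average}, the class of $B/A$ generates $H^1(\Sigma'\sm N;\Z)$. By \eqref{eq:winding}, the cokernel is $\Z/k\Z$. This proves the first claim.

Now suppose that $M_k$ has a compatible $S'$-invariant complex structure. Since the fixed points are isolated, $H^1(M_k;\Z)=0$, and $h^{2,0}=0$ by \cite{CL73}. So $M_k$ is projective, and the action extends to an algebraic $\C^*$-action. The complement of the open set $\C^*\cdot\Sigma'$ is a union of Bia\l ynicki-Birula cells \cite{BB73}, so this set is Zariski open. Inside it, $\C^*\cdot N$ is a union of connected components of the non-free locus. Hence $Y=\C^*\cdot(\Sigma'\sm N)$ is Zariski open. The values $\pm1$ of $\mu'$ are regular, so the gradient flow shows that $Y$ is homotopy equivalent to $\Sigma'\sm N$.

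A class in $H^1(Y;\Z)$ is determined by its residues along the divisors of $M_k\sm Y$, because $H^1(M_k;\Z)=0$. The residues define a divisor whose class in $H^2(M_k;\Z)$ vanishes, and such a divisor is principal. So every class in $H^1(Y;\Z)$ is represented by a holomorphic function $Y\to\C^*$. The four spheres of $\Gamma$ are components of fixed sets of finite subgroups, so they are compact complex curves. Any such function is therefore constant on $\Gamma$. Thus \eqref{eq:restriction} is zero, and $k=0$.
\end{proof}

\section{A symplectic winding number}\label{sec:sympl}

We now use the circle $S$, with $\mu=3x+2y$. Let $\Sigma=\{|\mu|\le\frac14\}\subset M_k$. On $\Sigma$ we have $|y|\le\frac{25}8$, so $d>0$. The non-free locus of $S$ in $\Sigma$ has five components. Four of them are the hypersurfaces
\[
N_\pm=\{x=\pm2\},\qquad N_0=\{a_3=0\},\qquad N_\infty=\{b_3=0\},
\]
with stabilizer $\Z_2$. The fifth, which we again call $\widehat\Gamma$, consists of the necklace and two discs over the diagonal $y=x$. It contains all the fixed points in $\Sigma$.

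The zero and polar sets of $A/B$ now include the hypersurfaces where $a_1$, $a_2$, $b_1$ or $b_2$ vanishes. The action is generically free on these. Our task is to recover them, up to homology, from the symplectic structure.

\subsection*{The reduced spaces}
Fix $|t|\le\frac14$, and let $X_t=\mu^{-1}(t)/S$. This is a symplectic orbifold, also when $t$ is critical. Indeed, the fixed points in $\Sigma$ have weights $\pm(m,n,-m-n)$, with $(m,n)=(2,3)$ or $(1,2)$. Taking the third coordinate to be real identifies the reduced space near such a point with the standard $\C^2/\Z_{m+n}$.

The singular set of $X_t$ consists of four disjoint curves $D_\pm,D_0,D_\infty$, coming from $N_\pm,N_0,N_\infty$, and of finitely many isolated points, coming from $\widehat\Gamma$. Choose a Darboux chart at each isolated singular point. Let $\widetilde X$ be the orbifold obtained by replacing these charts with their minimal resolutions. We call the new curves \textbf{resolution curves}. We measure area on $\widetilde X$ by the pullback $\omega$ of the reduced form, so that resolution curves have area zero.

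\begin{lemma}\label{lem:surface}
The underlying space of $\widetilde X$ is a rational surface. Its second homology has a basis $D_-,F,E_1,\dots,E_{10}$ with
\begin{gather*}
F^2=F\cdot E_j=0,\qquad F\cdot D_\pm=1,\qquad E_i\cdot E_j=-\delta_{ij},\\
E_j\cdot D_+=1,\qquad E_j\cdot D_-=D_+\cdot D_-=0 .
\end{gather*}
Put $D=D_++D_-$. Then $D^2=-10$, the first Chern class $c_1$ of the underlying surface is dual to $D+2F$, and $c_1^{\mathrm{orb}}$ is dual to $D+2F-\frac12(D+D_0+D_\infty)$. The areas are
\[
\omega(F)=2,\qquad\omega(D_\pm)=3\pm\tfrac t2,\qquad \omega(D_0)=\omega(D_\infty)=\tfrac34,\qquad\omega(E_j)=1-\tfrac12x_j,
\]
where $x_1=x_2=\frac34$, $x_3=x_4=-\frac34$, and $|x_j|\le\frac14$ for $j\geq5$. Moreover, $D_0=E_3-E_1$ and $D_\infty=E_4-E_2$, and the resolution curves have classes $E_i-E_j$ with $i,j\ge5$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:family}(2), we may take $k=0$. Put $s=-x-y$. Modulo $\mu$ we have $x=2s$ and $y=-3s$, so $s$ generates the circle $T/S$. On $X_t$ we have $s=(x-t)/2$.

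The map $[A:B]\colon X_t\to\CP^1$ is a holomorphic ruling with disjoint sections $D_\pm$. Let $F$ be the class of a fibre. Near the fibre on which one of $A,B,C$ vanishes, the equation $W=0$ only serves to determine the ratio of the other two monomials. So $X_t$ is toric there. The rays of its fan are $\pm2s$, together with
\begin{align*}
&p_0,\ \ 2(p_0+s),\ \ p_0+2s &&\text{for }A=0,\\
&p_\infty,\ \ 2(p_\infty-s),\ \ p_\infty-2s &&\text{for }B=0,\\
&p_1-3s,\ \ p_1+3s,\ \text{ and some of the }p_1+js\text{ with }|j|<3 &&\text{for }C=0.
\end{align*}
The rays that are not primitive record the isotropy along $D_\pm$, $D_0$ and $D_\infty$. The isolated singular points lie on the third fibre, and resolving them inserts the missing rays $p_1+js$.

So the underlying surface is ruled over $\CP^1$, and has three singular fibres. These are chains of $3$, $3$ and $7$ spheres of multiplicity one, running from $D_+$ to $D_-$. They have ten nodes in all. Let $E_j$ be the part of the chain between $D_+$ and the $j$-th node, and let $x_j$ be the value of $x$ at that node. Contracting the chains one sphere at a time, starting from $D_+$, gives a Hirzebruch surface. This yields the basis, the intersection numbers and $c_1$. Writing $D_+=D_-+\kappa F-\sum E_j$ gives $D_-^2=-\kappa$ and $D_+^2=\kappa-10$.

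The area of a fibre component is its length in the variable $s$. The area of $D_\pm$ is the value of $d$ at $(\pm2,\frac{t\mp6}{2})$. The nodes of the first two fibres are at $x=\pm\eps$. Those of the third lie over $\partial Q$ or over a diagonal, where $|x|\le\max(\delta,|t|)$.
\end{proof}

\subsection*{Bridges}

\begin{definition}
Let $\sigma\in\{+,-\}$ and $i\in\{0,\infty\}$. A \textbf{bridge} from $D_\sigma$ to $D_i$ is a symplectic suborbifold of $X_t$ of area $\frac58$ that is a sphere with two cone points of order two, one on $D_\sigma$ and one on $D_i$, and that meets the singular set nowhere else.
\end{definition}

The sets $\{a_1=0\}$, $\{a_2=0\}$, $\{b_1=0\}$ and $\{b_2=0\}$ cut out four bridges in each $X_t$, one for each pair $(\sigma,i)$. We call these the \textbf{standard} bridges.

To see that they are symplectic also when $k\ne0$, let $z$ be one of the coordinates $a_j$ or $b_j$. Then $\{W,z\}=0$, and the brackets of $W,z$ with $\overline W,\overline z$ are a fixed multiple of the Gram matrix of the derivatives of $W$ and $z$ in the variables $a,b,c$. Along $\{z=0\}\cap\Sigma$ these derivatives are independent, by cases (a) and (b) in the proof of Lemma~\ref{lem:smooth}. So $\{z=0\}\cap\Sigma$ is symplectic, and $z$ gives its symplectic co-orientation.

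\begin{proposition}\label{prop:bridges}
For each $t$, $\sigma$ and $i$, the space of bridges from $D_\sigma$ to $D_i$ in $X_t$, with the $C^\infty$ topology, is connected and simply connected.
\end{proposition}

The statement of Lemma~\ref{lem:surface} is symmetric under exchanging $D_+$ with $D_-$ and $E_j$ with $F-E_j$, after renumbering and changing the sign of $t$. It is also symmetric in $D_0$ and $D_\infty$. So we take $\sigma=+$ and $i=0$.

Let $U$ be a union of small closed balls in the chosen charts, and let $\mathcal J_U$ be the space of compatible almost complex structures on $X_t$ that are standard on $U$. This space is contractible. Its elements lift to $\widetilde X$. There they are compatible with a fixed symplectic form, which is K\"ahler over $U$ and equals $\omega$ elsewhere.

\begin{lemma}\label{lem:class}
Let $J\in\mathcal J_U$, and let $R\subset\widetilde X$ be an irreducible $J$-curve with
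\[
0<\omega(R)\le\tfrac58,\qquad R\cdot D_+=1,\qquad R\cdot D_-=0,\qquad R\cdot(D_0+D_\infty)\le1 .
\]
Then $[R]$ is $E_1$ or $E_2$. In particular, $\omega(R)=\frac58$.
\end{lemma}

\begin{proof}
The singular curves have area greater than $\frac58$, so $R$ is not one of them. By Lemma~\ref{lem:surface}, $c_1^{\mathrm{orb}}(R)\geq c_1(R)-1$. So (J2) gives $R^2-c_1(R)\geq-3$. The left side is even, so in fact $R^2-c_1(R)\ge-2$.

Put $n=R\cdot F$ and $e_j=E_j-\frac12F$. The $e_j$ are orthogonal to $D$ and $F$, and $e_i\cdot e_j=-\delta_{ij}$. Since $R\cdot D=1$, we can write
\[
[R]=\tfrac n2D+\tfrac{1+5n}2F+\sum_j\gamma_je_j,\qquad\gamma\in\Q^{10}.
\]
Then $R^2=\frac52n^2+n-|\gamma|^2$ and $c_1(R)=1+2n$. Hence
\[
|\gamma|^2\le\tfrac52n^2-n+1,\qquad\qquad\omega(R)=8n+1-\tfrac12\sum_j\gamma_jx_j .
\]
Since $\sum x_j^2<4$, we get $|\omega(R)-8n-1|\le|\gamma|$. If $n\ne0$, then $|\gamma|<3|n|$, which forces $\omega(R)>6$ or $\omega(R)<-4$. So $n=0$.

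It follows that $|\gamma|\le1$, and that the numbers $\gamma_j=-R\cdot E_j$ are integers. Thus $[R]$ is $\frac12F$, $E_j$ or $F-E_j$. Since $R\cdot D_+=1$, it is some $E_j$. Finally, $\omega(E_1)=\omega(E_2)=\frac58$, and $\omega(E_j)>\frac58$ for $j\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bridges}]
A compact family of bridges misses $U$ if $U$ is small enough. For such a family we can choose a corresponding family in $\mathcal J_U$ that makes the bridges holomorphic. By Lemma~\ref{lem:class}, every bridge from $D_+$ to $D_0$ has class $E_1$. Since $E_1^2=-1$, there is at most one $J$-holomorphic bridge for each $J$.

We claim that every $J\in\mathcal J_U$ has such a bridge, and that it depends continuously on $J$. The proposition then follows from the contractibility of $\mathcal J_U$. The set of those $J$ that have a bridge is non-empty, because of the standard bridge. We show that it is open and closed.

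A bridge is the quotient of a sphere by a rotation of order two. Its normal bundle has degree $-1$ and trivial isotropy action at the cone points, so it pulls back to a bundle of degree $-2$ on the sphere. The linearized normal Cauchy--Riemann operator is therefore injective. On invariant sections its index is that of a bundle of degree $-1$, namely zero. So it is invertible, and the implicit function theorem gives openness and continuity.

For closedness, suppose that $J_\nu\to J$, and that each $J_\nu$ has a bridge. By (J3), a subsequence of the bridges converges in $\widetilde X$ to a nodal $J$-curve of class $E_1$. None of $D_\pm,D_0,D_\infty$ is a component, since their areas exceed $\frac58$. So by (J1), all components meet these four curves non-negatively. We have
\[
E_1\cdot D_+=E_1\cdot D_0=1,\qquad E_1\cdot D_-=E_1\cdot D_\infty=0 .
\]
Hence exactly one component $R$ meets $D_+$, it has multiplicity one, and it satisfies the hypotheses of Lemma~\ref{lem:class}. So $R$ carries all the area, and any other component is a resolution curve. The class $E_1-[R]$ is then both a multiple of $E_1-E_2$ and a combination of $E_5,\dots,E_{10}$. It is therefore zero, and $R$ is the only non-constant component.

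By (J1), $R$ misses the resolution curves, $D_-$ and $D_\infty$, and it has one cone point on each of $D_+$ and $D_0$. Since $R^2=-1$ and $c_1^{\mathrm{orb}}(R)=0$, equality holds in (J2), so $R$ is embedded. Thus $R$ descends to a $J$-holomorphic bridge in $X_t$.
\end{proof}

\subsection*{Letting the level vary}
The preimage of a bridge in $\mu^{-1}(t)$ is a closed oriented $3$-manifold that is disjoint from $\widehat\Gamma$. So a smooth family of bridges $R_t\subset X_t$, for $|t|\le\frac14$, sweeps out a class in
\[
H=H_4\bigl(\Sigma\sm\widehat\Gamma,\ \partial\Sigma\sm\widehat\Gamma;\ \Z\bigr).
\]

\begin{lemma}\label{lem:sweep}
All smooth families of bridges from $D_\sigma$ to $D_i$ sweep out the same class in $H$.
\end{lemma}

\begin{proof}
The function $\mu$ has no critical points in $\Sigma\sm\widehat\Gamma$. So an invariant normalized gradient flow moves any compact family of bridges in $X_t$ to all nearby levels, and the moved curves remain symplectic. They also keep the area $\frac58$. Indeed, by Proposition~\ref{prop:bridges} they are isotopic to the standard bridge, whose area does not depend on $t$.

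Let $R^0_t$ and $R^1_t$ be two families. For each $t$, choose a path of bridges from $R^0_t$ to $R^1_t$. For $t'$ near $t$, move this path to the level $t'$. Join its ends to $R^0_{t'}$ and $R^1_{t'}$ by moving the bridges $R^0_\tau$ and $R^1_\tau$, for $\tau$ between $t$ and $t'$, to that level. This gives a homotopy between the two families over a neighbourhood of $t$.

Subdivide $[-\frac14,\frac14]$ so that such a homotopy exists over each subinterval. At each division point, the two adjacent homotopies form a loop of bridges. By Proposition~\ref{prop:bridges}, this loop bounds a disc of bridges. Together, the homotopies and the discs sweep out a $5$-chain in $\Sigma\sm\widehat\Gamma$. Modulo $\partial\Sigma$, its boundary is the difference of the cycles swept out by $R^0$ and $R^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distinct}\textup{(1)}]
Write $\beta_{\sigma,i}\in H$ for the class given by Lemma~\ref{lem:sweep}, and put
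\[
Z_k=\bigl(\beta_{+,0}+\beta_{-,0}+2[N_0]\bigr)-\bigl(\beta_{+,\infty}+\beta_{-,\infty}+2[N_\infty]\bigr)\in H .
\]
Using the standard bridges, we see that $Z_k$ is the divisor of zeros and poles of $A/B\colon\Sigma\to\CP^1$. Lefschetz duality identifies $H$ with $H^2(\Sigma,\widehat\Gamma;\Z)$. Under this identification $Z_k$ is, up to sign, the coboundary of the class of $A/B\colon\widehat\Gamma\to\C^*$.

By Lemma~\ref{lem:orbits}, $\Sigma/T$ is the product of a convex set with $\CP^1$. So $H^1(\Sigma;\Z)=0$ by Lemma~\ref{lem:average}, and the coboundary map
\[
\Z\cong H^1(\widehat\Gamma;\Z)\longrightarrow H^2(\Sigma,\widehat\Gamma;\Z)
\]
is injective. By \eqref{eq:winding}, $Z_k$ is the image of $k$ times a generator.

Now let $\Psi\colon M_k\to M_l$ be an $S$-equivariant symplectomorphism. It intertwines $\mu$, because the two momentum images coincide. So it preserves $\Sigma$ and $\widehat\Gamma$, and permutes the four hypersurfaces $N_\pm,N_0,N_\infty$. By the areas in Lemma~\ref{lem:surface}, it preserves each of the pairs $\{N_+,N_-\}$ and $\{N_0,N_\infty\}$. Hence it takes families of bridges to families of bridges. By Lemma~\ref{lem:sweep}, $\Psi_*Z_k=\pm Z_l$. Since $\Psi$ commutes with the coboundary maps, $k=l$.
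\end{proof}

\end{document}
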